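\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The distribution of shortest path lengths on components of a given
size in Erd{\H o}s-R\'enyi networks of any density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In an Erd{\H o}s-R\'enyi network with linking probability $p$, a component
of $s$ nodes may be a tree or may contain many cycles. On tree components the
distribution of shortest path lengths (DSPL) is known to be
$P(L=\ell|S=s)=\frac{\ell+1}{s^{\ell}}\frac{(s-2)!}{(s-\ell-1)!}$,
independently of $p$
[B. Budnick, O. Biham and E. Katzav, arXiv:2310.01591].
Here we analyze the DSPL on components of size $s$ with no restriction on the
number of cycles, for every network size and every $p$. We prove that the tail
distribution $P(L>\ell|S=s)$ decreases strictly with $p$, for
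$1\le\ell\le s-2$. The tree result is its limit as $p\to0$, and is thus the
best possible upper bound that does not depend on $p$. The error of the tree
formula, in total variation, is of the exact order $\min\{1,ps^{3/2}\}$. The
first correction is obtained in closed form, and it shortens the mean distance
by about $(\pi-3)ps^2/4$. Beyond this range we prove that
$\E[L|S=s]=\ln(s\rho^2)/\ln a+\mathcal{O}(1/\rho)$, where $\rho=1-(1-p)^s$
and $a=-s\ln(1-p)/\rho$. This holds with an absolute constant whenever
$s\rho^2\ge1$, and the error term is of the order of the width of the DSPL. A
single formula thus covers the crossover from the $\sqrt{s}$ scaling of trees
to the logarithmic scaling of small-world networks.
\end{abstract}

\maketitle

\section{Introduction}

The distances between the nodes of a random network govern the time it takes
for a signal or an infection to cross it. These distances are shaped by the
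cycles of the network. On a tree there is one route between two nodes, and
typical distances on a random tree grow like the square root of its size. On
the giant component of a supercritical network there are many competing routes,
and typical distances grow only logarithmically. Between the two extremes lie
components in which the cycles are numerous enough to matter but too few to
form a small world.

An Erd{\H o}s-R\'enyi (ER) network consists of $N$ nodes, in which every pair
is linked independently with probability $p=1-q$
\cite{Erdos1960,Bollobas2001}. Its mean degree is $c=(N-1)p$. For fixed $c<1$
almost all the nodes belong to small trees. Near $c=1$ the largest components
have of the order of $N^{2/3}$ nodes and may contain a few cycles. For $c>1$
there is a giant component with an extensive number of cycles. We denote by $K$
the number of independent cycles in a component, so that a component of size
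$s$ has $s-1+K$ edges.

The distribution of shortest path lengths (DSPL) is the distribution of the
distance $L$ between two distinct random nodes. For subcritical ER networks it
was obtained in Ref.~\cite{Katzav2018}. Budnick, Biham and Katzav
\cite{Budnick2023} resolved it according to the size $S$ of the tree on which
the two nodes lie, and found
\begin{equation}
P(L=\ell|S=s)=\frac{\ell+1}{s^{\ell}}\frac{(s-2)!}{(s-\ell-1)!},
\qquad 1\le\ell\le s-1.
\label{eq:tree}
\end{equation}
This expression does not involve $c$. It coincides with the Meir-Moon
distribution for a uniformly random labeled tree \cite{Meir1970}, and its mean
is asymptotic to $\sqrt{\pi s/2}$. The corresponding tail distribution is
\begin{equation}
Q_s(\ell)=\prod_{i=2}^{\ell+1}\left(1-\frac{i}{s}\right)\le e^{-\ell^2/(2s)},
\qquad 0\le \ell\le s-1,
\label{eq:Q}
\end{equation}
and $Q_s(\ell)=0$ for larger $\ell$. The same authors recently extended
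Eq.~(\ref{eq:tree}) to the trees of a class of configuration-model networks,
and pointed to components with cycles as a next step \cite{Budnick2026}.

Components with cycles have been studied in separate asymptotic regimes. For
critical components, and for a fixed number of cycles, the distances divided by
$\sqrt{s}$ have a limit described by a tilted Brownian excursion
\cite{Addario2012,Miermont2022}. For fixed $c>1$ the distances on the giant
component are $\ln N/\ln c$ up to bounded fluctuations, whose law is known
\cite{Esker2008}. For $c=1+\epsilon$, with $\epsilon\to0$ and
$\epsilon^3N\to\infty$, they are of order $\epsilon^{-1}\ln(\epsilon^3N)$, and
the diameter is known precisely \cite{Ding2010,Riordan2010}. The supercritical
results concern a giant component of typical size, rather than a component of
prescribed size.

One expects a larger $p$ to give shorter distances. At fixed $s$ this does not
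follow from the usual argument of adding random edges, because that operation
does not preserve the ensemble of connected networks. The closest comparison
results that we know of concern trees. Uniform rooted trees increase
stochastically with their size \cite{Luczak2004,Lyons2008}, and Poisson
branching trees conditioned to be infinite increase stochastically with their
mean \cite{Lyons2008}.

In this paper we study $P(L=\ell|S=s)$ with no restriction on $N$, $p$, $s$ or
$K$. We prove that the distances on a component of size $s$ decrease
stochastically with $p$, so that Eq.~(\ref{eq:tree}) is the extreme member of
an ordered family. We show that Eq.~(\ref{eq:tree}) is accurate if and only if
$ps^{3/2}$ is small, and we calculate its first correction. We then locate the
DSPL, to within the order of its own width, for all $s$ and $p$ at once.

In Sec.~II we derive the monotonicity of the DSPL. Its deviation from the tree
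result is calculated in Sec.~III, and its mean and width in Sec.~IV. Sec.~V
contains a discussion and Sec.~VI a summary. Throughout, $C$ denotes a positive
absolute constant that may change from line to line. The constants implied by
$\mathcal{O}(\cdot)$ are also absolute, $f\asymp g$ means $g/C\le f\le Cg$, and
$[x]_+=\max\{x,0\}$.

\section{The distribution of shortest path lengths}

A given set of $s$ nodes is a component when it is internally connected and no
edge leaves it. These two events are independent. A component of size $s$ is
therefore an ER network of $s$ nodes conditioned to be connected, whatever the
value of $N$. We write $P_{s,p}$ and $\E_{s,p}$ for probabilities and means in
this ensemble, so that $P(L=\ell|S=s)=P_{s,p}(L=\ell)$. Take one of the two
random nodes as a root, and let $B_h$ be the number of nodes within distance
$h$ of it, including the root. The second node is uniform among the other
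$s-1$, and hence
\begin{equation}
P_{s,p}(L>\ell)=\frac{s-\E_{s,p}[B_\ell]}{s-1}.
\label{eq:LB}
\end{equation}

To describe $B_h$ we use a breadth-first search, written in terms of thresholds
as in Sellke's construction of epidemics \cite{Sellke1983}. This encoding of
connected networks is known, in several equivalent forms
\cite{Spencer1997,Chassaing2001,Chinyaev2025}. Start from an unconditioned ER
network of $s$ nodes, and give each node other than the root an independent
sequence of trials with success probability $p$. The nodes are processed in
order of discovery, with ties broken by label. When the $t$th node is
processed, an undiscovered node is linked to it if its own $t$th trial
succeeds. The threshold of a node is the index of its first success, minus an
independent uniform number in $(0,1)$. The thresholds are independent, with
density $pq^{\lceil x\rceil-1}$ on $x>0$. We sort them as
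$x_1\le\dots\le x_{s-1}$ and define
\begin{equation}
F(t)=\#\{i:x_i\le t\},\qquad t=0,1,2,\dots
\end{equation}

Once $t$ nodes have been processed, $1+F(t)$ nodes have been discovered. The
network is connected if and only if $F(t)\ge t$ for $1\le t\le s-1$, namely if
$x$ belongs to the polytope \cite{Stanley2002}
\begin{equation}
\Delta_s=\{x:\ 0<x_1\le\dots\le x_{s-1},\ \ x_i\le i\ \text{for all } i\}.
\end{equation}
Processing the nodes within distance $h$ reveals exactly those within distance
$h+1$. Thus
\begin{equation}
B_0=1,\qquad B_{h+1}=1+F(B_h).
\label{eq:rec}
\end{equation}
The only pairs that the search does not test consist of the node being processed
and a node already waiting in the queue. Their number is
\begin{equation}
A=\sum_{t=0}^{s-1}[F(t)-t]=\sum_{i=1}^{s-1}\left(i-\lceil x_i\rceil\right).
\label{eq:A}
\end{equation}
Each of these pairs is linked with probability $p$, so given $x$ the number of
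cycles $K$ is binomial with parameters $A$ and $p$. Conditioning on
connectivity, we obtain the densities on $\Delta_s$
\begin{equation}
f_{s,p}(x)\propto\prod_{i=1}^{s-1}q^{\lceil x_i\rceil}\propto q^{-A(x)},
\qquad
f_{s,p}(x,K=k)\propto\binom{A(x)}{k}y^k,
\label{eq:dens}
\end{equation}
where $y=p/q$. The uniform density on $\Delta_s$ corresponds to $K=0$, namely
to a uniform labeled tree. We denote this ensemble by $P_{s,0}$.

The key observation is that $\Delta_s$ is closed under the coordinatewise
maximum $x\vee x'$ and minimum $x\wedge x'$, and that $f_{s,p}$ is a product
over the coordinates. Therefore $f=f_{s,p}$ satisfies
\begin{equation}
f(x\vee x')\,f(x\wedge x')\ge f(x)\,f(x').
\label{eq:lattice}
\end{equation}
The Fortuin-Kasteleyn-Ginibre (FKG) inequality \cite{Fortuin1971,Karlin1980}
states that under any density satisfying Eq.~(\ref{eq:lattice}), two bounded
functions that are nonincreasing in every coordinate have a nonnegative
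covariance. (For its application to conditioned random walks, see
Ref.~\cite{Legrand2024}.) Hence, if $\Phi$ and $w\ge0$ are such functions,
\begin{equation}
\frac{\E[\Phi w]}{\E[w]}\ge\E[\Phi].
\label{eq:FKG}
\end{equation}

We call $\Phi$ a growth functional if it is a nondecreasing function of the
numbers $F(t)$. It is then nonincreasing in each $x_i$. By induction in
Eq.~(\ref{eq:rec}), every $B_h$ is a growth functional, and so is every
nondecreasing function of $(B_0,B_1,\dots)$. Four choices of $w$ in
Eq.~(\ref{eq:FKG}) give four comparisons, valid for every growth functional.

First, for $0\le p<p'<1$ the density $f_{s,p'}$ is obtained from $f_{s,p}$ by
the weight $w=[(1-p)/(1-p')]^{A}$. Since $A$ is nonincreasing in each $x_i$,
\begin{equation}
\E_{s,p'}[\Phi]\ge\E_{s,p}[\Phi].
\label{eq:monp}
\end{equation}
Second, integrate the largest threshold out of $f_{s+1,p}$. The remaining
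thresholds have the density $f_{s,p}$, weighted by
$w=\int_{x_{s-1}}^{s}q^{\lceil x\rceil}dx$, which is nonincreasing. Restoring
the largest threshold can only increase $F$. Thus
\begin{equation}
\E_{s+1,p}[\Phi]\ge\E_{s,p}[\Phi].
\label{eq:mons}
\end{equation}
Third, weighting $f_{s,0}$ by $w=\binom{A}{k}$ gives, for every possible $k$,
\begin{equation}
\E_{s,p}[\Phi|K=k]\ge\E_{s,0}[\Phi].
\label{eq:monk}
\end{equation}
Fourth, consider $s-1$ independent thresholds, each conditioned only to be at
most $s$. Their sorted values also satisfy Eq.~(\ref{eq:lattice}). Taking $w$
to be the indicator of the event that $x_i\le i$ for all $i$, we obtain
\begin{equation}
\E_{s,p}[\Phi]\ge\E_{\rm ind}[\Phi],
\label{eq:monind}
\end{equation}
where $\E_{\rm ind}$ refers to these independent thresholds.

Now take $\Phi=B_\ell$ in Eq.~(\ref{eq:monp}) and use Eq.~(\ref{eq:LB}). It
follows that $P_{s,p}(L>\ell)$ is nonincreasing in $p$. For $1\le\ell\le s-2$
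it is a rational function of $y$, which equals $Q_s(\ell)>0$ at $y=0$ and
vanishes as $y\to\infty$. It therefore cannot be constant on an interval. We
conclude that
\begin{equation}
P_{s,p'}(L>\ell)<P_{s,p}(L>\ell)<Q_s(\ell)
=\lim_{p\to0}P_{s,p}(L>\ell)
\label{eq:main}
\end{equation}
for all $0<p<p'<1$ and $1\le\ell\le s-2$. Equation (\ref{eq:main}) is our first
main result. It is exact at every finite size, on both sides of the percolation
transition. In particular, all the moments of the DSPL decrease with $p$, and
their values on trees are the best upper bounds that do not depend on $p$.
Similarly, Eq.~(\ref{eq:monk}) yields
\begin{equation}
P_{s,p}(L>\ell|K=k)\le Q_s(\ell).
\label{eq:envk}
\end{equation}
The tree bound thus holds for a uniformly random connected network with any
prescribed number of edges.

Below we need one known estimate on trees. Let $H$ be the largest distance from
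the root, and let $W=\max_h(B_h-B_{h-1})$ be the size of the largest shell,
where $B_{-1}=0$. Theorems 1.1 and 1.2 of Ref.~\cite{Addario2013}, applied to
the Poisson offspring distribution, state that for all $v\ge0$
\begin{equation}
P_{s,0}(W\ge v)\le Ce^{-v^2/(Cs)},\qquad P_{s,0}(H\ge v)\le Ce^{-v^2/(Cs)}.
\label{eq:ADJ}
\end{equation}
If $B_{h-1}\le t\le B_h$, then $F(t)-t\le B_{h+1}-B_{h-1}\le2W$. Together with
the first bound in Eq.~(\ref{eq:ADJ}), this gives
\begin{equation}
A\le2sW,\qquad \E_{s,0}[e^{\beta W}]\le Ce^{C\beta^2s}\quad(\beta\ge0).
\label{eq:mgf}
\end{equation}
For $b\ge1$, let $\tau(b)$ be the smallest $h$ for which $B_h\ge\min\{b,s\}$,
and let $b'=\min\{\lceil b\rceil,s\}$. Equations (\ref{eq:monp}) and
(\ref{eq:mons}) give $P_{s,p}(B_h\ge b')\ge P_{b',0}(B_h\ge b')$. Thus
$\tau(b)$ is stochastically smaller than the height of a uniform tree of $b'$
nodes, and for all $s$ and $p$
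\begin{equation}
\E_{s,p}[\tau(b)^2]\le Cb.
\label{eq:tau}
\end{equation}

\section{The deviation from the tree distribution}

In this section $s\ge3$ and $\gamma=ps^{3/2}$. By Eq.~(\ref{eq:dens}), the
probability that the component has $k$ cycles is
\begin{equation}
\pi_k=\frac{y^k\,\E_{s,0}\left[\binom{A}{k}\right]}{\E_{s,0}[(1+y)^A]}.
\label{eq:pik}
\end{equation}
A network with $k$ cycles has weight $y^k$ relative to a tree. Hence
$\E_{s,0}[\binom{A}{k}]$ is the number of such connected networks divided by
the number of trees, $s^{s-2}$ \cite{Spencer1997}. The deviation from the tree
result can be written as
\begin{equation}
Q_s(\ell)-P_{s,p}(L>\ell)
=\sum_{k\ge1}\pi_k\left[Q_s(\ell)-P_{s,p}(L>\ell|K=k)\right].
\label{eq:def}
\end{equation}
By Eq.~(\ref{eq:envk}), every bracket lies between $0$ and $Q_s(\ell)$, so there
are no cancellations.

The term $k=1$ can be evaluated exactly. Let $s^{s-2}U_s(\ell)$ be the number
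of connected labeled networks with $s$ nodes and one cycle in which two given
nodes are at distance larger than $\ell$. Then $U_s(0)=\E_{s,0}[A]$ and
$P_{s,p}(L>\ell|K=1)=U_s(\ell)/U_s(0)$. In Appendix A we show that
\begin{equation}
U_s(\ell)=\frac{s}{2(s-1)}\left[3\ell\,\sigma_2(\ell+3)+2\sigma_3(\ell+3)
-\sigma_3(\ell+5)+\sigma_3(2\ell+4)\right],
\label{eq:U}
\end{equation}
where
\begin{equation}
\sigma_i(j)=\sum_{k=0}^{s-j}\binom{k+i-1}{i-1}r_{j+k},
\qquad r_j=\frac{s!}{(s-j)!\,s^j},
\label{eq:sigma}
\end{equation}
and $\sigma_i(j)=0$ for $j>s$.

Suppose that $\gamma\le1$. Then $y\le2p$ and $yA\le4\gamma W/\sqrt{s}$, so
Eq.~(\ref{eq:mgf}) yields
\begin{equation}
y\,\E_{s,0}[A]\le C\gamma,\qquad
\sum_{k\ge2}y^k\,\E_{s,0}\left[\binom{A}{k}\right]
\le\E_{s,0}[(yA)^2e^{yA}]\le C\gamma^2.
\label{eq:small}
\end{equation}
It follows that $\pi_1=pU_s(0)+\mathcal{O}(\gamma^2)$ and
$\sum_{k\ge2}\pi_k=\mathcal{O}(\gamma^2)$. Substituting in Eq.~(\ref{eq:def}),
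we obtain
\begin{equation}
P_{s,p}(L>\ell)=Q_s(\ell)-p\left[U_s(0)Q_s(\ell)-U_s(\ell)\right]
+\mathcal{O}\left(\gamma^2Q_s(\ell)\right).
\label{eq:first}
\end{equation}
Since $p=c/(N-1)$, this is the leading dependence of the DSPL on the mean
degree. It holds uniformly in $\ell$, including the far tail.

For large $s$ we have $r_j\to e^{-v^2/2}$ when $j/\sqrt{s}\to v$, while
$r_j\le e^{-j(j-1)/(2s)}$. By dominated convergence, when $\ell/\sqrt{s}\to\xi$,
\begin{equation}
\frac{U_s(\ell)}{s^{3/2}}\to
\frac{3\xi\phi_2(\xi)+\phi_3(\xi)+\phi_3(2\xi)}{2},
\qquad
\phi_i(\xi)=\int_0^\infty\frac{v^{i-1}}{(i-1)!}e^{-(\xi+v)^2/2}dv.
\label{eq:Ulim}
\end{equation}
In particular $U_s(0)/s^{3/2}\to\phi_3(0)=\sqrt{\pi/8}$. The bracket in
Eq.~(\ref{eq:first}), divided by $s^{3/2}$, thus converges to
\begin{equation}
\psi(\xi)=\sqrt{\frac{\pi}{8}}\,e^{-\xi^2/2}
-\frac{3\xi\phi_2(\xi)+\phi_3(\xi)+\phi_3(2\xi)}{2}.
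\end{equation}
Using $\int_0^\infty\xi\phi_2\,d\xi=\int_0^\infty\phi_3\,d\xi=\phi_4(0)=1/3$, we
find
\begin{equation}
\int_0^\infty\psi(\xi)\,d\xi=\frac{\pi}{4}
-\frac{1}{2}\left(1+\frac13+\frac16\right)=\frac{\pi-3}{4}.
\label{eq:psi}
\end{equation}
We may sum Eq.~(\ref{eq:first}) over $\ell$ and pass to the limit, since the
bracket lies between $0$ and $Cs^{3/2}e^{-\ell^2/(2s)}$. As $s\to\infty$ and
$\gamma\to0$, this gives
\begin{equation}
\E_{s,p}[L]=\E_{s,0}[L]-\left[\frac{\pi-3}{4}+o(1)\right]ps^2.
\label{eq:meancorr}
\end{equation}

We can now determine the range of validity of Eq.~(\ref{eq:tree}). Let
\begin{equation}
d(s,p)=\frac12\sum_{\ell=1}^{s-1}\left|P_{s,p}(L=\ell)-P_{s,0}(L=\ell)\right|
\end{equation}
be its error in total variation. Clearly $d(s,p)\le1-\pi_0$, which is at most
$C\min\{1,\gamma\}$ by Eq.~(\ref{eq:small}). In the other direction, keeping
only the term $k=1$ in Eq.~(\ref{eq:def}),
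\begin{equation}
d(s,p)\ge\max_\ell\left[Q_s(\ell)-P_{s,p}(L>\ell)\right]\ge\pi_1\epsilon_s,
\qquad
\epsilon_s=\max_\ell\left[Q_s(\ell)-\frac{U_s(\ell)}{U_s(0)}\right].
\label{eq:dlow}
\end{equation}
Each $\epsilon_s$ is positive, because $Q_s(s-2)>0$ and $U_s(s-2)=0$. Moreover,
$\liminf\epsilon_s>0$, because $\psi$ is positive somewhere by
Eq.~(\ref{eq:psi}). Hence $\epsilon_s\ge1/C$. Similarly $U_s(0)\ge s^{3/2}/C$,
so Eqs.~(\ref{eq:pik}) and (\ref{eq:small}) give $\pi_1\ge\gamma/C$ for
$\gamma\le1$. For $\gamma>1$, Eq.~(\ref{eq:main}) shows that the middle
expression in Eq.~(\ref{eq:dlow}) is at least its value at $\gamma=1$.
Therefore, for all $s\ge3$ and $0<p<1$,
\begin{equation}
d(s,p)\asymp\min\left\{1,\,ps^{3/2}\right\}.
\label{eq:TV}
\end{equation}
The tree formula is thus asymptotically correct if and only if
$s\ll(N/c)^{2/3}$, whether the network is subcritical or supercritical.

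\section{The mean and width of the DSPL}

To go beyond the range of the tree formula we define, for $s\ge2$ and $0<p<1$,
\begin{equation}
\theta=-s\ln q,\qquad \rho=1-q^s,\qquad a=\frac{\theta}{\rho},
\qquad \ell^*=\frac{[\ln(s\rho^2)]_+}{\ln a}.
\label{eq:par}
\end{equation}
We will show that the DSPL is centered at $\ell^*$. The idea is to compare
Eq.~(\ref{eq:rec}) with the iteration of the deterministic map
\begin{equation}
m(t)=\frac{s(1-q^t)}{\rho},\qquad 0\le t\le s.
\end{equation}
For integer $t$, $m(t)/s$ is the probability that one of the independent
thresholds of Eq.~(\ref{eq:monind}) is at most $t$.

The function $\eta(x)=1/(1-e^{-x})-1/x$ increases from $1/2$ to $1$ on $x>0$,
since its derivative is $1/x^2-1/[4\sinh^2(x/2)]$. As $1-1/a=\rho\eta(\theta)$,
we have
\begin{equation}
\ln a\ge1-\frac1a\ge\frac{\rho}{2}.
\label{eq:lna}
\end{equation}
The inequality $\eta(\theta t/s)\le\eta(\theta)$ reads
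$s/m(t)-s/(at)\le1-1/a$. Multiplying it by $t/s$ gives
$t/m(t)\le1-(1-1/a)(1-t/s)$, and hence
\begin{equation}
m(t)\ge t\quad(t\le s),\qquad
m(t)\ge\left(1+\frac{\rho}{4}\right)t\quad(t\le s/2).
\label{eq:m1}
\end{equation}
Multiplying it instead by $am(t)/s$, and using the convexity of $a^x$, gives
\begin{equation}
\frac{m(t)}{t}\ge1+(a-1)\left[1-\frac{m(t)}{s}\right]\ge a^{1-m(t)/s}.
\label{eq:m2}
\end{equation}
The logarithm of Eq.~(\ref{eq:m2}) bounds the undiscovered fraction of the
component by an increment of $\ln t$. This will turn the mean distance into a
telescoping sum.

Assume for now that $s\rho^2>1$. We first bound the mean distance from above.
Summing Eq.~(\ref{eq:LB}) over $\ell$ and using $H\le s-1$,
\begin{equation}
\E_{s,p}[L]\le1+\E_{s,p}\left[\sum_{h=0}^{H}\left(1-\frac{B_h}{s}\right)\right].
\label{eq:sum}
\end{equation}
Let $m_h=m(B_h)$, and let $\delta_h=[m_h-B_{h+1}]_+/m_h$ be the relative
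shortfall in step $h$. We claim that
\begin{equation}
1-\frac{B_{h+1}}{s}\le\frac{\ln(B_{h+1}/B_h)}{\ln a}+\frac{5\delta_h}{\rho}.
\label{eq:step}
\end{equation}
If $\delta_h\ge1/2$ this is immediate, since $B_{h+1}\ge B_h$. Otherwise,
$1-B_{h+1}/s\le1-m_h/s+\delta_h$ and $\ln m_h\le\ln B_{h+1}+2\delta_h$.
Equation (\ref{eq:m2}) gives $1-m_h/s\le\ln(m_h/B_h)/\ln a$, and
Eq.~(\ref{eq:lna}) gives $1+2/\ln a\le5/\rho$. This proves
Eq.~(\ref{eq:step}).

Let $h_0=\tau(\rho^{-2})$. We bound the terms $h\le h_0$ of Eq.~(\ref{eq:sum})
by $1$, and the others by Eq.~(\ref{eq:step}). The logarithms add up to
$\ln(s/B_{h_0})\le\ln(s\rho^2)$. Thus
\begin{equation}
\E_{s,p}[L]\le\ell^*+2+\E_{s,p}[h_0]
+\frac{5}{\rho}\,\E_{s,p}\left[\sum_{h=h_0}^{H-1}\delta_h\right].
\end{equation}
By Eq.~(\ref{eq:tau}), $\E_{s,p}[h_0]\le C/\rho$. In Appendix B we show that the
mean of the sum of the shortfalls is at most $C$. Therefore
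\begin{equation}
\E_{s,p}[L]\le\ell^*+\frac{C}{\rho}.
\label{eq:upper}
\end{equation}

Next we show that distances much shorter than $\ell^*$ are rare. Here
Eq.~(\ref{eq:mons}) allows us to remove the conditioning on the size. Consider
an auxiliary ER network with the same $p$, made of a root and a Poisson number
of other nodes, as in Ref.~\cite{Curien2022}. We take the mean of this number to
be $\nu=\kappa s/\rho$, where $\kappa=1+8/\sqrt{s}$. In this network
$F(t)=\Pi(\kappa m(t))$ for $t\le s$, where $\Pi$ is a Poisson process of unit
rate. The component of the root has size $S\ge s$ if $F(t)\ge t$ for
$1\le t\le s-1$. By Eq.~(\ref{eq:m1}), and since $\kappa t\ge t+4\sqrt{s}$ for
$t\ge s/2$, it suffices that both of the following events occur:
\begin{equation}
\Pi\left((1+\rho/4)t\right)\ge t\quad(t=1,2,\dots),
\qquad
\Pi\left(t+4\sqrt{s}\right)\ge t\quad(t=1,\dots,s).
\end{equation}

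The first event is the survival of a Poisson branching process of mean
$\mu=1+\rho/4$. Its probability $g>0$ satisfies
$g=1-e^{-\mu g}\ge\mu g/(1+\mu g)$, so $g\ge1-1/\mu\ge\rho/5$. By Kolmogorov's
maximal inequality, the second event fails with probability at most
$(s+4\sqrt{s})/(16s)\le5/16$. Both events are preserved when points are added to
$\Pi$, so they are positively correlated by the Harris-FKG inequality for
Poisson processes (Theorem 20.4 in Ref.~\cite{Last2017}). Hence
$P(S\ge s)\ge\rho/8$.

Given $S=s'$, the component of the root has the law $P_{s',p}$. By
Eq.~(\ref{eq:mons}), the mean of $B_\ell-1$ in the auxiliary network is thus at
least $(\rho/8)\,\E_{s,p}[B_\ell-1]$. It is also at most the mean number of
self-avoiding paths of lengths $1,\dots,\ell$ that start at the root, which is
$\sum_{j=1}^{\ell}(\nu p)^j$. Here $\nu p\le\lambda$, where $\lambda=\kappa a$.
Using Eqs.~(\ref{eq:LB}) and (\ref{eq:lna}), we obtain
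\begin{equation}
P_{s,p}(L\le\ell)\le\frac{8}{\rho(s-1)}\,\frac{\lambda^\ell}{1-1/\lambda}
\le\frac{32\lambda^\ell}{s\rho^2}.
\label{eq:lowtail}
\end{equation}
The final bound also holds for real $\ell\ge0$. Integrating it up to
$\ell_1=\ln(s\rho^2)/\ln\lambda$ gives
$\E_{s,p}\big[[\ell_1-L]_+\big]\le32/\ln\lambda\le64/\rho$. Furthermore,
\begin{equation}
\ell^*-\ell_1=\frac{\ln(s\rho^2)\ln\kappa}{\ln a\,\ln\lambda}
\le\frac{32}{\rho}\,\frac{\ln(s\rho^2)}{\sqrt{s\rho^2}}\le\frac{32}{\rho}.
\end{equation}
Thus $\E_{s,p}\big[[\ell^*-L]_+\big]\le96/\rho$. Since
$|L-\ell^*|=L-\ell^*+2[\ell^*-L]_+$, combining this with Eq.~(\ref{eq:upper})
yields
\begin{equation}
\E_{s,p}\left[|L-\ell^*|\right]\le\frac{C}{\rho}\qquad(s\rho^2>1).
\label{eq:abs}
\end{equation}
In the remaining case $s\rho^2\le1$ we have $\ell^*=0$, and
Eqs.~(\ref{eq:main}) and (\ref{eq:Q}) give $\E_{s,p}[L]\le C\sqrt{s}$.

Finally, we show that these bounds are of the right order. By
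Eq.~(\ref{eq:mgf}), $1\le q^{-A}\le e^{2\theta W}$. Taking
$\beta=2\theta+1/\sqrt{s}$ and using Jensen's inequality and
Eq.~(\ref{eq:dens}),
\begin{equation}
e^{\beta\E_{s,p}[W]}\le\E_{s,p}[e^{\beta W}]\le\E_{s,0}[e^{2\beta W}]
\le Ce^{C\beta^2s}.
\end{equation}
Hence $\E_{s,p}[W]\le C(\theta s+\sqrt{s})$. By Eq.~(\ref{eq:LB}),
$P_{s,p}(L=\ell)\le\E_{s,p}[W]/(s-1)$. Since $\theta\le2\rho$ for $\theta\le1$
and $\rho>1/2$ for $\theta>1$, it follows that
\begin{equation}
\max_\ell P_{s,p}(L=\ell)\le C\max\left\{\rho,\frac{1}{\sqrt{s}}\right\}.
\label{eq:anti}
\end{equation}
An interval that carries half of the probability must therefore contain at least
$\min\{1/\rho,\sqrt{s}\}/C$ integers. Together with the upper bounds, this proves
our second main result: for all $s\ge2$ and $0<p<1$,
\begin{equation}
1+\E_{s,p}\left[|L-\ell^*|\right]\asymp\min\left\{\frac{1}{\rho},\sqrt{s}\right\}.
\label{eq:width}
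\end{equation}
The lower bound remains valid when $\ell^*$ is replaced by any other number. In
particular, $\E[L|S=s]\asymp\sqrt{s}$ for $s\rho^2\le1$, while
\begin{equation}
\E[L|S=s]=\frac{\ln(s\rho^2)}{\ln a}+\mathcal{O}\left(\frac1\rho\right)
\qquad(s\rho^2\ge1).
\label{eq:mean}
\end{equation}

\section{Discussion}

Equations (\ref{eq:meancorr}) and (\ref{eq:mean}) describe three regimes. For
$ps^{3/2}\ll1$ the tree result holds. For $s^{-3/2}\ll p\ll1/s$ we have
$\rho\simeq ps$ and $\ln a\simeq ps/2$, so that
\begin{equation}
\E[L|S=s]\simeq\frac{2\ln(p^2s^3)}{ps}.
\label{eq:inter}
\end{equation}
In this regime the width of the DSPL is of order $1/(ps)$, which is small
compared with its mean. For $ps\ge1$ the mean is $\ln s/\ln a+\mathcal{O}(1)$
and the width is bounded, as in a small-world network.

At a fixed small $p$, the mean distance is therefore not monotonic in the
component size. It grows like $\sqrt{s}$ until $s$ is of order $p^{-2/3}$, where
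it is of order $p^{-1/3}$, and then falls according to Eq.~(\ref{eq:inter}).
Beyond this size the shortcuts provided by the cycles outweigh the addition of
nodes.

The parameters in Eq.~(\ref{eq:par}) satisfy $\rho=1-e^{-a\rho}$. Thus $\rho$ is
the fraction of nodes in the giant component of an ER network of mean degree
$a$. The distances on a large component are those of the giant component of a
fictitious network of $s/\rho$ nodes, even when the actual network is
subcritical. When $s=gN$ is the typical size of the actual giant component, one
has $\rho\simeq g$, $a\simeq c$ and $\ell^*\simeq\ln(g^3N)/\ln c$. This agrees
with the scales found in Refs.~\cite{Esker2008,Ding2010,Riordan2010}. Within
their own regimes, Refs.~\cite{Miermont2022,Esker2008} also provide limit laws,
which Eq.~(\ref{eq:width}) does not. What is new in Eq.~(\ref{eq:width}) is that
it holds at every prescribed size, however atypical, with constants that are
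uniform across all the regimes.

The comparisons of Sec.~II apply to the whole sequence of ball sizes. They show,
for example, that the eccentricity $H$ of a random node decreases stochastically
with $p$. Since Eq.~(\ref{eq:envk}) holds for every $k$, the bound
$P(L>\ell|S=s)\le Q_s(\ell)$ extends to any ensemble in which the weight of a
network depends only on its number of edges and its partition into components.
This includes ER networks with a fixed number of edges and the random-cluster
model on the complete graph.

Two natural questions are not settled here. Equation (\ref{eq:envk}) compares
$k$ cycles with none, but we have not shown that the distances decrease from $k$
cycles to $k+1$. The difficulty is that the weight $\binom{A}{k}$ need not
preserve Eq.~(\ref{eq:lattice}). Also, our comparisons concern distances from a
single root. They do not order the networks themselves by inclusion, and so they
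do not imply monotonicity of the diameter.

\section{Summary}

We analyzed the DSPL on components of a given size $s$ in ER networks, allowing
any number of cycles. Its tail was shown to decrease with the linking
probability $p$, so that the known distribution on trees is a sharp upper bound
at all densities. The error of the tree formula is of order
$\min\{1,ps^{3/2}\}$, and its first correction is given by
Eqs.~(\ref{eq:U}) and (\ref{eq:first}). For all $s$ and $p$, the distance lies
within a range of order $\min\{1/\rho,\sqrt{s}\}$ of
$[\ln(s\rho^2)]_+/\ln a$ on average, and this order cannot be reduced.

\appendix

\section{The generating function of components with one cycle}

Let $T=T(z)$ be the exponential generating function of rooted labeled trees,
which satisfies $T=ze^T$ \cite{Flajolet2009}. Let $g_j(z)$ be the exponential
generating function of connected networks with one cycle and an ordered pair of
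marked nodes at distance $j\ge1$. Such a network consists of a skeleton, with a
rooted tree planted at each of its nodes. The skeleton is made of a shortest
path between the marked nodes, the cycle and, if these are disjoint, the chain
that joins them. Each node of the skeleton contributes a factor $T$, so the path
contributes $T^{j+1}$.

If the path shares no edge with the cycle, the cycle is attached to one of its
$j+1$ nodes by a chain, which may be empty. The chain contributes $1/(1-T)$. The
cycle has at least two further nodes and no orientation, so it contributes
$T^2/[2(1-T)]$.

Otherwise, the path follows the cycle along $i$ consecutive edges, where
$1\le i\le j$, in one of $j-i+1$ positions. The other arc of the cycle has
$i'\ge i$ edges and contributes $T^{i'-1}$. The case $i'=i$ requires $i\ge2$, and
has weight $1/2$ because either arc may serve as part of the path. Adding the two
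cases,
\begin{equation}
g_j=T^{j+1}\left\{\frac{(j+1)T^2}{2(1-T)^2}
+\sum_{i=1}^{j}(j-i+1)\left[\frac{T^i}{1-T}+\frac{T^{i-1}}{2}\right]
-\frac{j}{2}\right\}.
\end{equation}
Using $\sum_{i=1}^{j}(j-i+1)T^{i-1}=j/(1-T)-T(1-T^j)/(1-T)^2$, this reduces to
\begin{equation}
g_j=T^{j+2}\left[\frac{3j+T}{2(1-T)^2}-\frac{(1+T)(1-T^j)}{2(1-T)^3}\right].
\end{equation}
Summing the geometric series in $j$, we obtain
\begin{equation}
\sum_{j>\ell}g_j=\frac{3\ell\,T^{\ell+3}}{2(1-T)^3}
+\frac{2T^{\ell+3}-T^{\ell+5}+T^{2\ell+4}}{2(1-T)^4}.
\label{eq:gtail}
\end{equation}
The number $s^{s-2}U_s(\ell)$ is $(s-2)!$ times the coefficient of $z^s$ in
Eq.~(\ref{eq:gtail}). Lagrange inversion gives
$[z^s]T^j=js^{s-j-1}/(s-j)!$ for $1\le j\le s$. Since $zT'=T/(1-T)$, it follows
that $[z^s]T^j/(1-T)=s^sr_j/s!$. Expanding $(1-T)^{-i}$ in powers of $T$,
\begin{equation}
[z^s]\frac{T^j}{(1-T)^{i+1}}=\frac{s^s}{s!}\,\sigma_i(j),
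\end{equation}
which yields Eq.~(\ref{eq:U}). For example, for $s=5$ it gives
$125\,U_5(\ell)=222$, $111$ and $24$ for $\ell=0$, $1$ and $2$. The first of
these is the known number of connected networks with five nodes and five edges.

\section{The sum of the shortfalls}

Here we prove that $\E_{s,p}[\sum_{h=h_0}^{H-1}\delta_h]\le C$ when $s\rho^2>1$.
For $v\ge1$, let $D(v)$ be the largest value of $[m(t)-F(t)]_+$ over the
integers $0\le t\le s$ for which $m(t)\le v$. Then $-D(v)^4$ is a growth
functional, so Eq.~(\ref{eq:monind}) gives
$\E_{s,p}[D(v)^4]\le\E_{\rm ind}[D(v)^4]$.

Let $\Pi$ be a Poisson process of unit rate. Given $\Pi(s)=r$, the sequence
$\Pi(m(t))$ has the law of the counting function of $r$ independent thresholds,
each conditioned to be at most $s$. Removing thresholds can only increase
$D(v)$. The probability that $\Pi(s)\le s-1$ is positive and tends to $1/2$, so
it is at least $1/C$. Conditioning on this event and using Doob's maximal
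inequality,
\begin{equation}
\E_{s,p}[D(v)^4]\le C\,\E\Big[\sup_{u\le v}|\Pi(u)-u|^4\Big]
\le C(v+3v^2)\le Cv^2.
\label{eq:D}
\end{equation}

For $h_0\le h<H$ we have $\rho^{-2}\le B_h\le m_h\le s$. We divide these steps
into blocks, placing $h$ in block $j\ge0$ if $v_j\le m_h<2v_j$, where
$v_j=2^j/\rho^2$. Only blocks with $v_j\le s$ occur. Let $n_j$ be the number of
steps in block $j$, and let $D_j=D(2v_j)$. Each step in the block satisfies
$\delta_h\le D_j/v_j$ and $B_h<\min\{2v_j,s\}$. Therefore
\begin{equation}
\sum_{h=h_0}^{H-1}\delta_h\le\sum_{j:\,v_j\le s}\frac{n_jD_j}{v_j},
\qquad n_j\le\tau(2v_j).
\label{eq:blocks}
\end{equation}
There are at most two blocks with $v_j>s/4$. By the Cauchy-Schwarz inequality
and Eqs.~(\ref{eq:tau}) and (\ref{eq:D}), each of them contributes at most $C$
to the mean.

Consider now a block with $v_j\le s/4$. Its steps have $B_h\le s/2$, so
$m_h\ge(1+\rho/4)B_h$ by Eq.~(\ref{eq:m1}). If $D_j\le\rho v_j/16$, each of them
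satisfies
\begin{equation}
B_{h+1}\ge\left(1-\frac{\rho}{16}\right)m_h
\ge\max\left\{\left(1+\frac{\rho}{8}\right)B_h,\ \frac{v_j}{2}\right\}.
\end{equation}
The steps of a block are consecutive. After the first one, $B_h$ lies in
$[v_j/2,2v_j)$ and grows by a factor of at least $1+\rho/8$ per step. Hence
$n_j\le2+\ln4/\ln(1+\rho/8)\le C/\rho$. If instead $D_j>\rho v_j/16$, we use the
bound on $n_j$ in Eq.~(\ref{eq:blocks}). In both cases
\begin{equation}
n_j\le\frac{C}{\rho}+\frac{16D_j}{\rho v_j}\,\tau(2v_j).
\end{equation}
Using the Cauchy-Schwarz inequality and Eqs.~(\ref{eq:tau}) and (\ref{eq:D})
again,
\begin{equation}
\frac{\E_{s,p}[n_jD_j]}{v_j}
\le\frac{C\,\E_{s,p}[D_j]}{\rho v_j}
+\frac{16\sqrt{\E_{s,p}[\tau(2v_j)^2]\,\E_{s,p}[D_j^4]}}{\rho v_j^2}
\le\frac{C}{\rho\sqrt{v_j}}=C\,2^{-j/2}.
\end{equation}
The sum over $j$ is bounded by an absolute constant, as required.

\end{document}
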